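# Peer Prediction for Arbitrary No-Regret Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

Peer prediction mechanisms buy unverifiable information by comparing the reports of different agents. Truth-telling is an equilibrium of these mechanisms, but so is reporting noise. Feng, Yu and Chen showed that no regret alone does not lead learning agents to the truthful outcome. We show that it does when the regret guarantee holds under bandit feedback, where an agent sees only her own payment. Our mechanisms use no ground truth, do not know the prior, and allow any finite number of signals. They assume nothing about the agents' algorithms except a worst-case regret bound $R$ over $T$ rounds.

With a constant number of tasks per round and a generic prior, the agents report truthfully, up to a fixed relabeling, in all but a vanishing fraction of rounds whenever $R=o(T^{2/3})$. No mechanism with a constant number of tasks per round can handle regret $O(T^{2/3})$. With $\tilde O(T)$ tasks per round, every sublinear regret bound suffices, even if effort is costly. With $k$ tasks per round, the optimal number of untruthful rounds is $R(T/k)^{1/3}$ without effort costs and $RT/k$ with them, up to logarithmic factors. Under full-information feedback, no mechanism has such a guarantee.

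## 1 Introduction

A platform that collects labels, grades or reviews often cannot check them. Peer prediction addresses this by paying each agent according to how her reports relate to those of a peer. Many mechanisms make truth-telling an equilibrium, and some make it the best-paid one [8, 14, 16, 18, 20]. But if one agent ignores her signals, the other has no reason to use hers. When effort is costly, she strictly prefers not to. Whether peer prediction works therefore depends on which equilibrium the agents find.

Feng, Yu and Chen [10] posed this as a question about learning. They proved that every mechanism with bounded memory fails for some pair of no-regret agents. They then proved truthful convergence in the Correlated Agreement mechanism for binary signals, when both agents apply a fixed rule of a certain form to the cumulative rewards of all their strategies. They asked which other learning algorithms converge. A designer rarely knows the agents' update rules, so the most useful answer would depend on their regret alone.

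This paper gives such an answer. We consider agents who see only their own payments and whose regret is at most $R$ in every environment, as for EXP3 [1]. The agents may run different algorithms and may share randomness. The table gives the optimal expected number of untruthful rounds with $k\le T$ tasks per round. Entries are capped at $T$ and are tight up to logarithmic factors.

| Setting | Untruthful rounds | Upper bound | Lower bound |
|---|---|---|---|
| Bandit feedback, no effort cost | $R\,(T/k)^{1/3}$ | Theorem 4.1 | Theorem 3.2(a) |
| Bandit feedback, costly effort | $R\,T/k$ | Theorem 5.1 | Theorem 3.2(b) |
| Full information, any $k$ | $T$ | trivial | Theorem 3.2(c) |

Less feedback helps the designer because it forces the agents to experiment. A bandit learner cannot neglect a strategy that might be better by $R/T$ per round, and ruling this out takes about $T^2/R^2$ trials. Hence a fraction $T/R^2$ of Bob's rounds must be informative. If Alice is scored against a random earlier round of Bob, truth-telling gains her about $T^2/R^2$ in total. This exceeds her regret exactly when $R\ll T^{2/3}$. With larger batches, a single informative round of each agent is enough. The mechanism can recognize such a pair of rounds and use it in place of ground truth.

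Our model differs from that of [10] in four ways:

- The regret bound is a worst-case guarantee under bandit feedback.
- An agent applies one strategy to a batch of tasks in each round.
- The two agents may receive a task in different rounds.
- We count untruthful rounds instead of requiring that they stop, since bandit learners keep exploring.

**Related Works.** We draw on information elicitation and on the design of mechanisms for learners.

**Information Elicitation Mechanisms.** Our first mechanism uses the determinant score of Kong [14]. Recent work studies the number of tasks such scores need [2, 15] and strategies that act jointly on a batch [11]. Our second mechanism uses the scoring rule of Miller, Resnick and Zeckhauser [18], estimated from reports as in [19], together with the data-processing principle of [16]. Spot-checking and hierarchical schemes [9, 12] also score agents against a trusted reference, but they obtain it from outside. Earlier dynamic analyses concern particular algorithms: replicator dynamics [21], reward-based rules [10], and mirror descent near a truthful policy [6].

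**Mechanisms for Learning Agents.** Braverman et al. [3] design prices for mean-based learners. Zhang et al. [22] steer arbitrary no-regret learners with a mediator who knows the game and observes play. In peer prediction the designer cannot observe whether a strategy is truthful. Convergence results for potential and coordination games [7, 13] are specific to exponential weights. Our exploration lemma is the change-of-measure argument behind bandit lower bounds [1, 17], used here to prove a positive result. The learners in our lower bound follow the monitor-and-switch pattern of [5].

## 2 Peer Prediction Settings

Two agents, Alice and Bob, answer tasks in rounds $t=1,2,\dots$. Each task carries a signal $X\in[n]$ for Alice and a signal $Y\in[n]$ for Bob, where $n\ge2$.

**Assumption 2.1 (A priori similar tasks).** The signal pairs of different tasks are independent with a common law $P$, viewed as an $n\times n$ matrix. The mechanism learns about signals only through reports.

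**Assumption 2.2 (Stochastic relevance).** Every signal has positive probability. The conditional laws $P(\cdot\mid X=x)$ are pairwise distinct, and so are the laws $P(\cdot\mid Y=y)$.

**Assumption 2.3 (Full rank).** $\det P\ne0$.

Assumption 2.1 holds throughout. Assumption 2.3 implies Assumption 2.2. For $n=2$, both say that the signals are not independent.

A *strategy* is a row-stochastic matrix $S$, where $S(x,x')$ is the probability of reporting $x'$ on signal $x$. If Alice uses $S$ and Bob uses $B$, their reports have joint law $S^\top PB$. A *relabeling* is a permutation matrix. A strategy is *blind* if all its rows are equal. The *twin* $\tilde S$ of $S$ is the blind strategy that has the same distribution of reports as $S$.

Each agent has a finite *menu* of at most $K$ strategies, which includes all relabelings. Each strategy has a cost in $[0,c]$ per round, where $c\le1$. Menus may contain twins, so a mechanism cannot single out relabelings by paying for variety in the reports. A strategy differs from its twin only in comparison with an informative peer.

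In round $t$, a mechanism gives each agent a batch of at most $k$ tasks that she has not seen. Without looking at the batch, Alice picks a strategy $S_t$ and Bob picks $B_t$. Each applies it independently to all tasks in the batch. The mechanism then pays each agent an amount in $[0,1]$, as a randomized function of all reports so far. An agent's *reward* is her payment minus her cost. The mechanisms we construct do not know $P$, the menus, the costs or the agents' algorithms.

**Truthful convergence for learning agents.** Without side knowledge, a mechanism cannot distinguish truth-telling from a fixed relabeling [16]. We therefore ask that each agent settle on one relabeling.

**Definition 2.4.** The number of *untruthful rounds* is
$$U_T=\min_{\pi_A,\pi_B}\ \#\{t\le T:(S_t,B_t)\ne(\pi_A,\pi_B)\},$$
where the minimum is over pairs of relabelings. We have *truthful convergence in frequency* if $\mathbb E\,U_T=o(T)$.

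Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $P$, the menus and $c$. The threshold in "$T$ large" depends on the same data.

## 3 Online Learning Algorithms

We first define no-regret learners and state what no mechanism can achieve for them. We then show what a regret bound forces a learner to do.

### 3.1 No-regret online learning algorithms

In each round, an *environment* picks a reward $r_t(S)\in[-1,1]$ for every strategy on the learner's menu. It may randomize and may use the past and a public random seed. It does not see the learner's current choice. A *bandit learner* chooses $S_t$ using the seed, private coins, and her own past choices and rewards. A *full-information learner* also sees the past vectors $r_s$.

**Definition 3.1.** A learner has *regret at most $R\ge1$* at horizon $T$ if, for every environment and every $S$,
$$\mathbb E\sum_{t\le T}\big(r_t(S)-r_t(S_t)\big)\le R .$$

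For Alice, the mechanism, the signals and Bob together form an environment. Here $r_t(S)$ is the reward she would get from $S$ in round $t$ with the past unchanged. The public seed lets the agents coordinate. A bound at horizon $T$ also holds at every earlier horizon, because an environment can set the remaining rewards to zero. EXP3 has regret $O(\sqrt T)$ at every horizon [4].

**Theorem 3.2.** Suppose that each menu contains the twins of its strategies. Suppose that blind strategies cost $0$ and all others cost $c$. There are $C,c_0>0$, depending only on $K$ and $c$, such that the following hold for $T\ge64$, $1\le k\le T$ and $R\ge C\sqrt T$.

(a) If $c=0$, there are bandit learners with regret at most $R$ such that every mechanism with $k$ tasks per round has $\mathbb E\,U_T\ge c_0\min\{T,\,R(T/k)^{1/3}\}$.

(b) If $c>0$, the same holds with the bound $c_0\min\{T,\,RT/k\}$.

(c) There are full-information learners with regret at most $R$ such that, under every mechanism with any batch size, with probability at least $1/2$ both agents are blind in all rounds.

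The mechanism here may know the prior and the learners, and may have unbounded memory. The learners in the proof use blind strategies and test the others as rarely as their guarantee permits. Each test by Bob makes at most $k$ tasks informative, and these are too few to move Alice. The proof is in Appendix B.1.

### 3.2 Exploration forced by a regret bound

The following lemmas are proved in Appendix B.2. The first says that a bandit learner tries every strategy early.

**Lemma 3.3.** Suppose all rewards are at most $1/2$, and a bandit learner has regret at most $R$. Let $\tau_S$ be the first round in which she uses $S$, or $T+1$ if there is none. Then $\mathbb E\,\tau_S\le2R+1$.

The second says that she uses a weakly dominant strategy often, even if it is never strictly better than the others.

**Lemma 3.4.** Suppose that in each round the environment draws numbers $q_t(S)\in[1/4,3/4]$, and the reward of $S$ is a fresh Bernoulli variable with mean $q_t(S)$. Suppose that some $S^*$ satisfies
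$$\mathbb E[q_t(S^*)-q_t(S)\mid\text{history}]\ge-1/T$$
after every history and for every $S$. Let $W\subseteq[T]$ be an interval of $N$ rounds, let $m$ be an integer with $1\le m\le N/2$, and let $\lambda\ge1$. For a bandit learner with regret at most $R$,
$$\Pr\{S^*\text{ is used fewer than }m\text{ times in }W\}\le\frac{160R\sqrt{m\lambda}}{N}+e^{-\lambda}.$$

The third handles a strategy that becomes dominant only at a random time. It holds for both kinds of feedback.

**Lemma 3.5.** Suppose that in each round any two rewards differ by at most $1$. After a stopping time $\tau$, the environment may name a strategy $\pi$. Suppose that if it does, the reward of $\pi$ exceeds all others by at least $\delta$ in each round $\tau<t<\sigma$. Here the environment knows before round $t$ whether $t<\sigma$. Let $V$ count those rounds in which $S_t\ne\pi$, with $V=0$ if no strategy is named. For a learner with regret at most $R$,
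$$\mathbb E\,V\le K(R+\mathbb E\,\tau)/\delta.$$

## 4 Truthful Convergence with a Constant Number of Tasks

Call a relabeling *sorted* if it gives higher reports to more likely signals. Let $U_T^{\rm sort}$ count the rounds up to $T$ in which some agent does not use a sorted relabeling. If each agent's signals have pairwise distinct probabilities, her sorted relabeling is unique, and so $U_T\le U_T^{\rm sort}$. If the designer also knows the order of these probabilities, she can number the answers so that the sorted relabeling is truth-telling itself. This use of the marginals follows a remark in [10].

**The lagged determinant mechanism $\mathrm{LD}(d)$.** Epoch $j\ge0$ consists of rounds $2^j,\dots,2^{j+1}-1$. A *packet* has $2n+1$ scoring tasks. If $d>1$, it also has $\lceil\log^2T\rceil$ screening tasks. In each round of epoch $j$, Alice is treated as follows, and Bob symmetrically.

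1. She receives $8d$ new packets. These are stored together with her reports.
2. If $j\ge1$, the mechanism draws $d$ rounds of epoch $j-1$ independently and uniformly. For each draw, she receives an unused packet that Bob stored in that round, if one remains.
3. Among the packets from Bob, the mechanism selects one. If there are several, it takes the one whose screening tasks give the largest absolute determinant of the empirical joint matrix of reports.
4. The scoring tasks of that packet are split into two groups of $n$ tasks and one extra task. Let $D_1,D_2\in\{-1,0,1\}$ be the determinants of the matrices that count report pairs in the two groups. Let $\hat x$ be Alice's report on the extra task. Put
$$Z=D_1D_2\,\frac{n+\hat x}{2n},$$
with $Z=0$ if she received no packet from Bob.
5. She is paid $1$ with probability $1/2+Z/4$, and $0$ otherwise.

The mechanism $\mathrm{LD}(1)$ uses at most $9(2n+1)$ tasks per round and does not depend on the horizon.

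**Theorem 4.1.** Let Assumption 2.3 hold and let $c=0$. Let Alice and Bob be any bandit learners with regret at most $R$ at horizon $T$.

(a) Under $\mathrm{LD}(1)$,
$$\mathbb E\,U_T^{\rm sort}\le C\,R\,T^{1/3}\sqrt{\log\big(e+T^{2/3}/R\big)} .$$
In particular, $\mathbb E\,U_T^{\rm sort}=o(T)$ whenever $R=o(T^{2/3})$.

(b) If the learners have regret $O(T^r)$ at every horizon, with $0<r<2/3$, then under $\mathrm{LD}(1)$ almost surely $U_T^{\rm sort}=O(T^r\log^2T)$. The implied constant may be random.

(c) For $T$ large and $1<d\le T$, the mechanism $\mathrm{LD}(d)$ uses $O(d\log^2T)$ tasks per round, and
$$\mathbb E\,U_T^{\rm sort}\le C\,R\,(T/d)^{1/3}\log^{3/2}T.$$

By Theorem 3.2(a), the threshold $T^{2/3}$ in part (a) is exact. The proof has four steps, with details in Appendix C. We state the lemmas for Alice, and take $T$ large if $d>1$.

**Step 1: Sorted Relabelings Are Weakly Dominant**

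Let $e(S)$ be Alice's expected report under $S$, divided by $n$. Put $f(S)=\det(S)^2(1+e(S))$.

**Lemma 4.2.** Among all strategies, $f$ is maximized exactly by the sorted relabelings.

Let $q_t(S)$ be the value of $1/2+Z/4$ if Alice uses $S$ in round $t$. Let $\beta_t$ be the probability, given the history, that in round $t$ she receives a packet that Bob answered with a relabeling.

**Lemma 4.3.** There is $\gamma>0$, depending only on $P$ and the menus, such that for every sorted $S^*$ and every $S$ on the menu,
$$\mathbb E[q_t(S^*)-q_t(S)\mid\text{history}]\ge\gamma\,\beta_t\,\mathbb I[S\text{ is not sorted}]-1/T .$$

**Step 2: Weak Dominance Forces Informative Rounds**

Lemma 4.3 verifies the hypothesis of Lemma 3.4, whatever the peer does. Apply the latter to Bob and epoch $j$, which has $N=2^j$ rounds. We get
$$\Pr\{\text{Bob uses relabelings in fewer than }m\text{ rounds of epoch }j\}\le\frac{160R\sqrt{m\lambda}}N+e^{-\lambda}.\tag{1}$$

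**Step 3: The Lag Makes Dominance Strict**

Alice cannot predict when she will be scored against Bob's informative rounds. So these rounds give her an incentive throughout the next epoch. Let $F_{j,m}$ be the event that Bob uses relabelings in at least $m$ rounds of epoch $j$, and that fewer than $4dm$ of Alice's draws in epoch $j+1$ land in the first $m$ of those rounds.

**Lemma 4.4.** The probability that Bob has $m$ such rounds but $F_{j,m}$ fails is at most $e^{-2dm/3}$. Moreover, let $V_j$ count the rounds $t\le T$ of epoch $j+1$ in which $S_t$ is not sorted. Then
$$\mathbb E\big[V_j\,\mathbb I[F_{j,m}]\big]\le\frac{8R}{\gamma}\max\Big\{1,\frac N{dm}\Big\}.$$

**Step 4: Balancing the Two Bounds**

A larger $m$ weakens (1) and strengthens Lemma 4.4. We take $m\approx(N/d)^{2/3}$ and sum over epochs, which gives parts (a) and (c). For part (b), we use (a) to show that eventually $m=N/2$ is available.

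## 5 Truthful Convergence for All No-Regret Agents

With effort costs, truth-telling is no longer weakly dominant and Lemma 3.4 does not apply. We use Lemma 3.3 instead and amplify a single informative round.

For a joint law $Q$ of reports, let $I(Q)$ be its mutual information. Let $Q(\cdot\mid x)$ be its normalized row $x$, taken to be uniform if the row is zero. Alice's quadratic score is
$$s_Q(x,y)=\tfrac12-\tfrac14\|Q(\cdot\mid x)-\mathbf 1_y\|_2^2\in[0,\tfrac12].$$
Bob's score is defined symmetrically. If $Q=\pi^\top P\pi'$ and Bob uses $\pi'$, then Alice's expected loss from using $S$ in place of $\pi$ is
$$\tfrac14\sum_{x,x'}\Pr\{X=x\}\,S(x,x')\,\big\|P(\cdot\mid x)-P(\cdot\mid\pi^{-1}(x'))\big\|_2^2.\tag{2}$$
Let $g$ be the minimum of this loss over both agents, all relabelings $\pi$, and all $S\ne\pi$ on the menu. Assumption 2.2 gives $0<g\le1/2$. The condition $c<g$ says that effort would pay under this score if the prior were known and the peer were honest.

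**The anchor mechanism of width $L$.** Put $a=(\log T)^{-1/3}$ and $h=(\log T)^{-1/4}$. A *block* is a set of $\lceil\log^2T\rceil$ tasks. For all $t,s\le T$ with $|t-s|\le L$, one block is given to Alice in round $t$ and to Bob in round $s$. Let $\hat J_{t,s}$ be the empirical joint matrix of their reports on it.

The mechanism keeps one block as its *anchor*, with empirical matrix $\hat Q$. It also keeps a set of *certified* rounds for each agent. Initially there is no anchor and nothing is certified. After the reports of round $t$, it does the following.

1. If Bob has a certified round in $[t-L,t-1]$, let $s$ be the latest. Alice is paid the average of $s_{\hat Q}$ over block $(t,s)$. Her round $t$ is certified if $\|\hat J_{t,s}-\hat Q\|_\infty\le2a$. If there is no such $s$, she is paid $0$. Bob is treated symmetrically.
2. It goes through the blocks completed in round $t$. A block with matrix $\hat J$ becomes the anchor if there is none or if $I(\hat J)>I(\hat Q)+h$. In that case the certified sets are reset to the two rounds of that block.

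**Theorem 5.1.** Let Assumption 2.2 hold, let $c<g$, let $T$ be large, and let $1\le L\le T$. The anchor mechanism uses at most $3L\lceil\log^2T\rceil$ tasks per round. For any bandit learners with regret at most $R$,
$$\mathbb E\,U_T\le C\,R\,T/L .$$
More generally, let $\tau$ be the first round by which both agents have used a relabeling, or $T+1$ if there is none. For learners with regret at most $R$ under either kind of feedback,
$$\mathbb E\,U_T\le C(R+\mathbb E\,\tau)\,T/L.$$

Take $L=T$. Then every pair of no-regret bandit learners converges, with $O(R)$ untruthful rounds in expectation. Since $U_T\ge\tau-1$, we also obtain a characterization for this mechanism. *A pair of no-regret learners, with either kind of feedback, converges in frequency if and only if $\mathbb E\,\tau=o(T)$.*

The proof has three steps, with details in Appendix D.1.

**Step 1: Recognizing Informative Rounds**

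Draw in advance, for each task, the signals and a report for every strategy on each menu. Let $\mathcal G$ be the event that, for every block and every pair $(S,B)$, the resulting empirical matrix is entrywise within $a$ of $S^\top PB$.

**Lemma 5.2.** For $T$ large, $\Pr(\mathcal G)\ge1-1/T$, and on $\mathcal G$ the following hold.

(i) If both agents answer a block with relabelings, then $|I(\hat J)-I(P)|\le h/3$. Otherwise $I(\hat J)<I(P)-2h$.

(ii) Let $\hat Q$ come from a block answered with relabelings $(\pi_A,\pi_B)$. Consider any block on which Bob uses $\pi_B$. Alice's average score $s_{\hat Q}$ under $\pi_A$ exceeds that under any other strategy on her menu by at least $(g+c)/2$. Also, $\|\hat J-\hat Q\|_\infty\le2a$ if and only if she uses $\pi_A$. The same holds with the agents exchanged.

**Step 2: Setting the Anchor**

If $\tau\le L$, a block answered with two relabelings becomes the anchor in round $\tau$ and is never replaced. From then on, each agent's anchor relabeling is strictly dominant as long as her peer has a recent certified round.

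**Step 3: Keeping the Reference Alive**

The supply of certified rounds runs out only if an agent goes $L$ rounds without one. By Lemma 3.5, this has probability $O((R+\mathbb E\,\tau)/L)$.

Theorem 4.1 leaves the relabeling undetermined when two signals are equally likely. Combining the two mechanisms removes this exception at a polylogarithmic price. The proof is in Appendix D.2.

**Theorem 5.3.** Let Assumption 2.3 hold and let $c=0$. There is a mechanism with $O(\log^3T)$ tasks per round such that, for $T$ large and any bandit learners with regret at most $R$,
$$\mathbb E\,U_T\le C\big(T/\log T+R\,T^{1/3}\log^{7/6}T\big).$$

## 6 Conclusions

A worst-case regret bound under bandit feedback is enough to select the truthful outcome in peer prediction without verification. Uninformative play remains an equilibrium. The agents leave it because their own guarantee obliges them to test informative strategies, and the mechanism turns those tests into a strict incentive. We determined, up to logarithmic factors, how the required batch size depends on the regret, with and without effort costs.

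Several questions remain. We have not treated agents who vary their strategy within a batch, and our positive results do not cover a single task per round. Our constants can be exponential in the number of signals. The mechanisms of Section 5 need to know the horizon. We also do not know whether constant batches can fix a relabeling when signals are equally likely.

## References

[1] P. Auer, N. Cesa-Bianchi, Y. Freund, R. Schapire. The nonstochastic multiarmed bandit problem. *SIAM J. Comput.*, 2002.

[2] A. Aznag, R. Bowers, R. Cummings, J. Hartline, M. vonAllmen, B. Waggoner. Sample complexity of peer prediction. arXiv:2608.16838, 2026.

[3] M. Braverman, J. Mao, J. Schneider, S. M. Weinberg. Selling to a no-regret buyer. *EC*, 2018.

[4] S. Bubeck, N. Cesa-Bianchi. Regret analysis of stochastic and nonstochastic multi-armed bandit problems. *Found. Trends Mach. Learn.*, 2012.

[5] S. Bubeck, A. Slivkins. The best of both worlds: stochastic and adversarial bandits. *COLT*, 2012.

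[6] B. Chen, T. Zhu, J. Han, L. Li, G. Li, X. Dai. Incentivizing truthful language models via peer elicitation games. *NeurIPS*, 2025.

[7] M. D'Andrea, F. Gensbittel, J. Renault. Games played by exponential weights algorithms. arXiv:2407.06676, 2024.

[8] A. Dasgupta, A. Ghosh. Crowdsourced judgement elicitation with endogenous proficiency. *WWW*, 2013.

[9] L. de Alfaro, M. Faella, V. Polychronopoulos, M. Shavlovsky. Incentives for truthful evaluations. Preprint, 2016.

[10] S. Feng, F.-Y. Yu, Y. Chen. Peer prediction for learning agents. *NeurIPS*, 2022. Revised version, arXiv:2208.04433.

[11] R. Frongillo. Joint-task truthfulness of the DMI mechanism. arXiv:2606.19618, 2026.

[12] X. A. Gao, J. Wright, K. Leyton-Brown. Incentivizing evaluation with peer prediction and limited access to ground truth. *Artif. Intell.*, 2019.

[13] A. Héliou, J. Cohen, P. Mertikopoulos. Learning with bandit feedback in potential games. *NeurIPS*, 2017.

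[14] Y. Kong. Dominantly truthful multi-task peer prediction with a constant number of tasks. *SODA*, 2020.

[15] Y. Kong. Limits of finite-sample dependence measures under data processing inequality. arXiv:2606.14225, 2026.

[16] Y. Kong, G. Schoenebeck. An information theoretic framework for designing information elicitation mechanisms that reward truth-telling. *ACM Trans. Econ. Comput.*, 2019.

[17] T. Lattimore. The Pareto regret frontier for bandits. *NeurIPS*, 2015.

[18] N. Miller, P. Resnick, R. Zeckhauser. Eliciting informative feedback: the peer-prediction method. *Manag. Sci.*, 2005.

[19] G. Schoenebeck, F.-Y. Yu. Learning and strongly truthful multi-task peer prediction: a variational approach. *ITCS*, 2021.

[20] V. Shnayder, A. Agarwal, R. Frongillo, D. Parkes. Informed truthfulness in multi-task peer prediction. *EC*, 2016.

[21] V. Shnayder, R. Frongillo, D. Parkes. Measuring performance of peer prediction mechanisms using replicator dynamics. *IJCAI*, 2016.

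[22] B. H. Zhang et al. Steering no-regret learners to a desired equilibrium. arXiv:2306.05221, 2023.

# Appendix

## A Basic Math

We use four standard facts.

**Azuma–Hoeffding inequality.** Consider martingale differences that vanish except at no more than $m$ predictable times. Suppose each lies in a predictable interval of length $u$. Their sum is at least $s>0$ with probability at most $\exp(-2s^2/(mu^2))$.

**Chernoff bound.** A binomial variable with mean $\mu$ is at least $2\mu$ with probability at most $e^{-\mu/3}$.

**Hájek–Rényi–Chow inequality.** Let $M_t$ be a martingale with $M_0=0$ whose increments have conditional variance at most $v$. For nondecreasing $u_t>0$,
$$\Pr\{\exists t\le T:|M_t|\ge u_t\}\le v\sum_{t\le T}u_t^{-2}.$$

**Regret of EXP3 and Hedge [4].** On at most $K$ strategies, both have regret at most $R_0=C_K\sqrt T$ in the sense of Definition 3.1, where $C_K$ depends only on $K$.

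## B Proofs and Details of Section 3

### B.1 Proof of Theorem 3.2

**The lazy learner.** Fix $\varepsilon\in(0,1)$ and $\theta>0$. In describing a learner, we write $K$ for the size of her menu. In each round, with probability $\varepsilon$, she *explores* by using a uniformly random strategy. Otherwise she follows a copy of EXP3 that runs on the blind strategies. This copy is given reward $0$ in exploration rounds. For each $S$ she tracks
$$Y_t(S)=\frac K\varepsilon\sum_{s\le t}\mathbb I[\text{she explores in round }s]\,\big(\mathbb I[S_s=S]-\mathbb I[S_s=\tilde S]\big)\,r_s(S_s).$$
After the first round $\sigma$ in which some $Y_\sigma(S)\ge\theta$, she *switches* to a new copy of EXP3 on the whole menu. Put $\sigma=T$ if this never happens.

An increment of $Y(S)$ is an unbiased estimate of $r_t(S)-r_t(\tilde S)$. It has absolute value at most $K/\varepsilon$ and conditional second moment at most $2K/\varepsilon$. By optional stopping, in every environment
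$$\mathbb E\sum_{t\le\sigma}\big(r_t(S)-r_t(\tilde S)\big)=\mathbb E\,Y_\sigma(S)\le\theta+K/\varepsilon .$$
Her regret against $\tilde S$ up to round $\sigma$ is at most $R_0+2\varepsilon T$. Her regret against $S$ after round $\sigma$ is at most $R_0$. So her regret is at most
$$\theta+K/\varepsilon+2\varepsilon T+2R_0.\tag{3}$$

**Two lazy learners in a mechanism.** Consider the process with switching disabled. It agrees with the true process until the first switch.

Let $\mathcal F_t$ be generated by all strategies, reports, payments and coins before round $t$, the batches of round $t$, and Bob's coins and strategy in round $t$. Let $E_t$ count Bob's exploration rounds up to $t$. Call round $t$ *exposed* if Alice's batch contains a task that Bob answered in an exploration round $s\le t$. This event is $\mathcal F_t$-measurable. Alice sees each task at most once, so at most $kE_t$ of the first $t$ rounds are exposed.

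Suppose round $t$ is not exposed. Any report by Bob on a task in Alice's batch was blind, so the signals of these tasks have influenced nothing. Given $\mathcal F_t$, her signals are therefore i.i.d. from her marginal and independent of Bob's current reports. Hence $S$ and $\tilde S$ earn the same expected payment.

For $S$ not blind, the increment of $Y(S)$ thus has conditional mean $-c$ in unexposed rounds and at most $1-c$ in exposed rounds. It follows that
$$Y_t(S)\le M_t+M'_t+(k\varepsilon-c)t .$$
Here $M$ is a martingale with conditional variances at most $2K/\varepsilon$, and $M'_t=k(E_t-\varepsilon t)$. We will have $k\varepsilon\le1$, so the increments of $M'$ have variance at most $1/\varepsilon$. For blind $S$ we have $Y_t(S)=0$.

We now choose $R^*$ and $\varepsilon$, and put $\theta=AR^*$ for a large constant $A$.

- If $c=0$, take $R^*=(kT^2)^{1/3}$ and $\varepsilon=(k^2T)^{-1/3}$. Then $k\varepsilon T=\sqrt{T/\varepsilon}=R^*$. For $Y(S)$ to reach $\theta$, one of $M,M'$ must reach $(A-1)R^*/2$. By the Hájek–Rényi–Chow inequality, this has probability at most $4(2K+1)/(A-1)^2$.
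- If $c>0$, take $R^*=\max\{k,\sqrt T\}$ and $\varepsilon=c/(2R^*)$. Then $k\varepsilon-c\le-c/2$. For $Y_t(S)$ to reach $\theta$, one of $M_t,M'_t$ must reach $(\theta+ct/2)/2$. The probability that this happens for some $t$ is at most
$$\frac{4(2K+1)}\varepsilon\sum_{t\ge1}(\theta+ct/2)^{-2}\le\frac{16(2K+1)}{c^2A}.$$

Take a union bound over both agents and all strategies. For $A$ large, with probability at least $1/2$ nobody switches. Since $\varepsilon\le1/4$, Alice is blind in at least $T/2-\varepsilon T\ge T/4$ rounds in expectation. In both cases, (3) is at most $C_1R^*$ for a constant $C_1$, because $k\le T$.

**Parts (a) and (b).** Let $R\ge2R_0$. Using the public seed, both agents run the lazy learner with probability $p=\min\{1,R/(2C_1R^*)\}$, and otherwise both run EXP3. Their regret is at most $pC_1R^*+R_0\le R$, and $\mathbb E\,U_T\ge pT/4$. Substituting $R^*$ gives both bounds. In (b) with $k<\sqrt T$, note that $p$ is bounded below by a constant.

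**Part (c).** Each agent runs Hedge on the blind strategies and observes $Y_t(S)=\sum_{s\le t}(r_s(S)-r_s(\tilde S))$ exactly. She switches to Hedge on the whole menu when some $Y_t(S)$ reaches $A\sqrt T$. Her regret is at most $A\sqrt T+2+2R_0$.

With switching disabled, all reports are independent of all signals. So $Y_t(S)$ is a supermartingale with increments of absolute value at most $2$. It reaches $A\sqrt T$ with probability at most $4/A^2$. For $A$ large, with probability at least $1/2$ nobody switches. ∎

### B.2 Proofs of Lemmas 3.3–3.5

**Proof of Lemma 3.3.** Modify the environment so that $S$ has reward $1$ up to and including round $\tau_S$, and all rewards are $0$ afterwards. Before round $\tau_S$ the learner observes no change, so the law of $\tau_S$ is unchanged. Each round before $\tau_S$ contributes at least $1/2$ to her regret against $S$, and all other rounds contribute $0$. Hence $\mathbb E[\tau_S-1]\le2R$. ∎

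**Proof of Lemma 3.4.** Let $E$ be the event in the statement and put $\Delta=1/(20\sqrt{m\lambda})$. Define a second environment as follows. In rounds of $W$, as long as $S^*$ has been used fewer than $m$ times in $W$, add $\Delta$ to the mean of its Bernoulli reward. After $W$, set all rewards to $0$. Let $\mathbb P$ and $\mathbb Q$ be the laws of play through the end of $W$ in the original and the second environment.

Under $\mathbb Q$, every round contributes at least $-1/T$ to the expected regret against $S^*$. A perturbed round with $S_t\ne S^*$ contributes an additional $\Delta$. On $E$ there are at least $N/2$ such rounds. So $\Delta(N/2)\,\mathbb Q(E)\le R+1\le2R$, which gives
$$\mathbb Q(E)\le80R\sqrt{m\lambda}/N .$$

The log-likelihood ratio $\log(d\mathbb P/d\mathbb Q)$ has one term for each perturbed use of $S^*$, and so at most $m$ terms. For a coin of mean $q\in[1/4,3/4]$, the term is $\log\frac q{q+\Delta}$ or $\log\frac{1-q}{1-q-\Delta}$. It lies in $[-4\Delta,8\Delta]$. Its conditional mean under $\mathbb P$ is a Kullback–Leibler divergence, which is at most
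$$\frac{\Delta^2}{(q+\Delta)(1-q-\Delta)}\le10\Delta^2 .$$
These means sum to at most $1/40$. By the Azuma–Hoeffding inequality, the centered sum exceeds $1/2$ with probability at most $\exp(-1/(288m\Delta^2))\le e^{-\lambda}$. Outside that event, $d\mathbb P/d\mathbb Q\le e^{21/40}\le2$. Therefore $\mathbb P(E)\le2\mathbb Q(E)+e^{-\lambda}$. ∎

**Proof of Lemma 3.5.** Fix $S$. Keep the rewards up to round $\tau$. If $\pi=S$, keep them also in rounds $\tau<t<\sigma$. Set all other rewards to $0$. Play is unchanged in the rounds whose rewards are kept. So the regret against $S$ in this environment gives
$$\delta\,\mathbb E\big[V\,\mathbb I[\pi=S]\big]-\mathbb E\,\tau\le R.$$
Sum over $S$. ∎

## C Proofs and Details of Section 4

Bandit learners see only their rewards, so a stored packet influences nothing until it is given to the peer. We may therefore draw its signals and its first reports at that time, using the strategy of the round in which it was stored. The *history* consists of everything drawn before the current round under this convention. Each agent's environment then has the form required by Lemma 3.4.

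**Proof of Lemma 4.2.** Let $e^*$ be the maximum of $e$ over relabelings. By the rearrangement inequality, it is attained exactly at the sorted ones.

Given $S$, sample one column independently from each row, and let $G$ be the resulting random $0$–$1$ matrix. Let $w$ be the probability that $G$ is a permutation matrix. The determinant is multilinear in the rows, so $\det S=\mathbb E\det G$ and $|\det S|\le w$. Also $e(S)=\mathbb E\,e(G)\le e^*+1-w$. Thus
$$1+e^*-f(S)\ge(1+e^*)(1-w^2)-w^2(1-w)=(1-w)\big((1+e^*)(1+w)-w^2\big).$$
This is positive if $w<1$. If $w=1$, the rows of $S$ have pairwise disjoint supports, so $S$ is a relabeling and $f(S)=1+e(S)$. ∎

**Proof of Lemma 4.3.** For $n$ independent report pairs with law $J$, the determinant of the count matrix has expectation
$$\sum_{\rho,\rho'}\operatorname{sgn}(\rho)\operatorname{sgn}(\rho')\prod_{i=1}^nJ(\rho(i),\rho'(i))=n!\det J,$$
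where $\rho,\rho'$ range over permutations. This identity is the basis of the score in [14]. It shows that $\alpha=(n!\det P)^2/8$ lies in $(0,1/8]$.

Condition on the history and on the draws of round $t$. Let $B$ be Bob's strategy on the selected packet, with $\det B=0$ if there is no packet. The scoring tasks are independent of each other and of the selection. So the expected value of $q_t(S)$ is
$$\tfrac12+\alpha f(S)\,\mathbb E_S[\det(B)^2],$$
where $\mathbb E_S$ averages over the selection when Alice uses $S$.

Let $\beta$ be the largest squared determinant of Bob's strategy among the packets received, or $0$ if there are none. Then $\mathbb E_S[\det(B)^2]\le\beta$, with equality if $d=1$.

Suppose $d>1$ and Alice uses $S^*$. By Hoeffding's inequality, for $T$ large and with probability at least $1-1/T$, all screening matrices are entrywise within $(\log T)^{-1/3}$ of their means. The mean for a packet that Bob answered with $B'$ has absolute determinant $|\det P|\,|\det B'|$. These numbers take finitely many values, so on this event the selected packet attains $\beta$. Hence $\mathbb E_{S^*}[\det(B)^2]\ge\beta-1/T$.

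Since $\alpha f(S^*)\le1$, the expected difference $q_t(S^*)-q_t(S)$ is at least $\alpha(f(S^*)-f(S))\beta-1/T$. Averaging over the draws gives $\mathbb E[\beta\mid\text{history}]\ge\beta_t$. Let $\gamma$ be $\alpha$ times the smallest positive value of $f(S^*)-f(S)$ on the two menus, or $1$ if there is none. Lemma 4.2 completes the proof. ∎

**Proof of Lemma 4.4.** Suppose Bob has $m$ such rounds, and let $H$ be the set of the first $m$. Alice has at most $2Nd$ draws in epoch $j+1$. Each lands in $H$ independently with probability $m/N$. The Chernoff bound gives the first claim.

Let $F(t)\supseteq F_{j,m}$ be the event that $H$ exists and that fewer than $4dm$ of her draws before round $t$ have landed in it. This event is determined by the history. Each round stores $8d$ packets. So on $F(t)$, more than $m/2$ rounds of $H$ still have an unused packet, and
$$\beta_t\ge1-\Big(1-\frac m{2N}\Big)^d\ge\frac14\min\Big\{1,\frac{dm}N\Big\}.$$
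Lemma 4.3 and Alice's regret bound against $S^*$ give
$$\gamma\sum_{t\le T}\mathbb E\big[\beta_t\,\mathbb I[S_t\text{ is not sorted}]\big]\le R+1\le2R.$$
All terms are nonnegative. Restricting the sum to epoch $j+1$ and to the events $F(t)$ gives the second claim. ∎

**Proof of Theorem 4.1.** Fix $j\ge3$ with $2^{j+1}\le T$. Put
$$N=2^j,\qquad m=\lceil(N/d)^{2/3}\rceil,\qquad w_j=\max\{1,(N/d)^{1/3}\}.$$
Then $m\le N/2$, $m\le2w_j^2$, $N/(dm)\le w_j$ and $dm\ge N^{2/3}$. Since $V_j\le2N$, inequality (1) and Lemma 4.4 give
$$\mathbb E\,V_j\le320R\sqrt{2\lambda}\,w_j+2Ne^{-\lambda}+2Ne^{-2N^{2/3}/3}+8Rw_j/\gamma .$$
Sum over $j$ and over both agents, and add the first $15$ rounds. Since $\sum_jw_j=O((T/d)^{1/3}+\log d)$, we obtain
$$\mathbb E\,U_T^{\rm sort}\le C\Big(R\sqrt\lambda\,\big((T/d)^{1/3}+\log d\big)+Te^{-\lambda}\Big).$$
For (a), take $d=1$ and $\lambda=\log(e+T^{2/3}/R)$. For (c), take $\lambda=\log T$.

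For (b), part (a) gives $\mathbb E\,U_T^{\rm sort}=O(T^{r+1/3}\sqrt{\log T})$, where $r+1/3<1$. Apply Markov's inequality and the Borel–Cantelli lemma. Almost surely, Bob uses relabelings in at least half of epoch $j$ for all large $j$. By the first claim of Lemma 4.4, almost surely $F_{j,2^{j-1}}$ holds for all large $j$.

The second claim, at horizon $2^{j+2}$, gives $\mathbb E[V_j\,\mathbb I[F_{j,2^{j-1}}]]=O(2^{rj})$. A second use of Markov's inequality and the Borel–Cantelli lemma shows that almost surely $V_j\le j^22^{rj}$ for all large $j$. Sum over epochs and over both agents. ∎

## D Proofs and Details of Section 5

### D.1 Proof of Theorem 5.1

**Proof of Lemma 5.2.** There are at most $T^2$ blocks. By Hoeffding's inequality,
$$\Pr(\mathcal G^c)\le2n^2K^2T^2\exp(-2\log^{4/3}T),$$
which is at most $1/T$ for $T$ large.

(i) Let $\hat X,\hat Y$ be the reports under $(S,B)$. The data-processing inequality gives $I(\hat X;\hat Y)\le I(\hat X;Y)\le I(X;Y)$. Equality in the second step requires $X$ and $Y$ to be independent given $\hat X$. Then all signals that can produce a given report induce the same conditional law of $Y$. By Assumption 2.2, each report comes from at most one signal, so $S$ is a relabeling. The same argument applies to $B$.

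Hence $I(S^\top PB)=I(P)$ for two relabelings. For every other pair on the menus, $I(S^\top PB)$ is below $I(P)$ by a fixed positive amount. An entrywise error of $a$ changes $I$ by $O(a\log(1/a))=o(h)$, and $h\to0$. This proves (i).

(ii) Let $Q=\pi_A^\top P\pi_B$. Its row sums are positive, so $s_{\hat Q}=s_Q+O(a)$. The average score under $S$ is therefore within $O(a)$ of the expectation of $s_Q$ under $S^\top P\pi_B$. By (2), $\pi_A$ beats every other strategy on the menu by $g-O(a)\ge(g+c)/2$.

If $S=\pi_A$, both $\hat J$ and $\hat Q$ are within $a$ of $Q$. If $S\ne\pi_A$, then $S^\top P\pi_B\ne Q$, because the expected scores differ. For $T$ large these two matrices are more than $4a$ apart, so $\|\hat J-\hat Q\|_\infty>2a$. ∎

**Proof of Theorem 5.1.** Each agent receives at most $2L+1\le3L$ blocks per round.

Suppose that $\mathcal G$ holds and $\tau\le L$. The rounds in which Alice and Bob first use relabelings share a block, which is completed in round $\tau$. No block with two relabelings is completed earlier. By Lemma 5.2(i), at the end of round $\tau$ the anchor is a block answered with two relabelings $(\pi_A,\pi_B)$, and it is never replaced.

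Let $\sigma$ be the first round $t>\tau$ in which some agent has no certified round in $[t-L,t-1]$, or $T+1$ if there is none. Induction on $t$, using Lemma 5.2(ii), gives two facts for $\tau<t<\sigma$:

- An agent's round $t$ is certified if and only if she uses her anchor relabeling.
- The reward of that relabeling exceeds the reward of every other strategy by at least $(g+c)/2-c=(g-c)/2$.

Let $V$ be the number of deviations from the anchor relabelings in these rounds, summed over both agents. Put $V=0$ if $\mathcal G$ fails or $\tau>L$.

The environment can draw all potential reports at the start, so it knows whether $\mathcal G$ holds. Rewards lie in $[-1/2,1/2]$. Lemma 3.5, with the stopping time $\min\{\tau,L\}$, gives
$$\mathbb E\,V\le\frac{4K(R+\mathbb E\,\tau)}{g-c}.$$

Suppose that $\mathcal G$ holds, $\tau\le L$ and $\sigma\le T$. Some agent has no certified round in $[\sigma-L,\sigma-1]$. Her anchor round is certified and lies in $[1,\tau]$, so $\sigma-L\ge2$. At least $L-\tau$ rounds of this interval come after $\tau$, and she deviates in each of them. Hence $\tau+V\ge L$.

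Consequently, on $\mathcal G\cap\{\tau+V<L\}$ we have $\sigma=T+1$ and $U_T\le\tau+V$. By Markov's inequality,
$$\mathbb E\,U_T\le\Big(1+\frac TL\Big)\mathbb E[\tau+V]+T\Pr(\mathcal G^c)\le C(R+\mathbb E\,\tau)\frac TL .$$
For bandit learners, apply Lemma 3.3 to each agent and the identity matrix. This gives $\mathbb E\,\tau\le4R+2$. ∎

### D.2 Proof of Theorem 5.3

Put $N=\lceil T/\log T\rceil$. Fix a bipartite graph between Alice's and Bob's first $N$ rounds with two properties. Its degrees are at most $35$, and any two sets of at least $N/5$ rounds on opposite sides are joined by an edge. Such a graph exists, because a union of $35$ random perfect matchings fails with probability at most $4^N(4/5)^{7N}<1$.

**The mechanism.** In the first $N$ rounds, run $\mathrm{LD}(1)$ and add tasks that do not affect its payments. Each edge of the graph gets one block, answered by the two agents in the corresponding rounds. Each agent also answers $\lceil2T/N\rceil$ spare blocks per round. The batch size is $O(\log^3T)$.

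After round $N$, keep the edges whose value $I(\hat J)$ is within $h$ of the maximum over all edges. Take a largest connected component, a root edge in it with matrix $\hat Q$, and a spanning tree containing that edge.

Assign to each round of the component a *translation*, which is a permutation of its reports. The two root rounds get the identity. Moving outwards along the tree, give each new round the translation that brings the translated matrix of the edge to its parent closest to $\hat Q$.

In every later round, each agent receives an unused spare block from one of her peer's rounds in the component. She is paid her average score $s_{\hat Q}$ against the translated reports. If no block remains, she is paid $0$.

**The analysis.** Define $\mathcal G$ for these blocks as before. Lemma 5.2 still holds, since for $T$ large there are at most $T^2$ blocks. Call a round *good* for an agent if she uses a relabeling in it. Let $E$ be the event that $\mathcal G$ holds and each agent has at least $4N/5$ good rounds among the first $N$. By Theorem 4.1(a) at horizon $N$ and Markov's inequality,
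$$\Pr(E^c)\le C\,R\,N^{-2/3}\sqrt{\log T}+1/T .$$

On $E$, some edge joins two good rounds. By Lemma 5.2(i), the kept edges are exactly the edges between good rounds.

We claim that some component of the graph on good rounds contains at least $N/5$ of Alice's rounds. Otherwise, split the components into two groups, each containing at least $N/5$ of her rounds. One group misses at least half of Bob's good rounds, and so at least $2N/5$ of them. These have no edge to Alice's rounds in that group, contrary to the choice of the graph.

Such a component misses fewer than $N/5$ of Bob's good rounds, so it contains at least $3N/5$ of them. By the same argument it contains at least $3N/5$ of Alice's. It is therefore the largest component, and it holds at least $T$ spare blocks of each agent.

Let $(\pi_A,\pi_B)$ be the relabelings on the root edge. The rows of $P$ are pairwise distinct, and so are its columns. For $T$ large, induction along the tree therefore shows that the translations turn all of Alice's relabelings in the component into $\pi_A$, and all of Bob's into $\pi_B$. Translation only permutes rows or columns, so it preserves the accuracy given by $\mathcal G$.

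By Lemma 5.2(ii), on $E$ each agent's root relabeling beats all her other strategies by $g/2$ in every round after $N$. Lemma 3.5 with $\tau=N$ bounds the expected number of deviations on $E$ by $4K(R+N)/g$. Hence
$$\mathbb E\,U_T\le N+\frac{4K(R+N)}g+T\Pr(E^c)\le C\Big(\frac T{\log T}+R\,T^{1/3}\log^{7/6}T\Big).\qquad∎$$
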